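\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\mon}{\mathrm{Mon}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Tight Lower Bound on Adjacency Labels\\ for Monotone Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adjacency labeling scheme stores a graph as a list of binary strings, one per vertex, so that two strings suffice to tell whether their vertices are adjacent. Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii [ICALP 2024] proved that, for every ``decent'' function $f$, some monotone class with $2^{O(nf(n))}$ graphs on $n$ vertices needs labels of more than $f(n)\log n$ bits. This is optimal up to a constant factor.

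We give a short, self-contained proof. It rests on one weighted count of subgraphs, which controls both the number of subgraphs and their density, and whose mean in a random graph is bounded by the binomial theorem. The proof also replaces the original sub-multiplicativity assumption by a weaker one. Separately, we prove the other main result of those authors, that monotone small classes have bounded degeneracy, by a direct double count.
\end{abstract}

\section{Introduction}

Let $\Xc$ be a \emph{class} of graphs, that is, an isomorphism-closed family, and write $\Xc_n$ for its members on the vertex set $[n]$. The \emph{speed} of $\Xc$ is $|\Xc_n|$, viewed as a function of $n$. In an \emph{adjacency labeling scheme of size $b(n)$}, each vertex of each graph in $\Xc_n$ receives a string of $b(n)$ bits, and a decoder shared by the whole class must tell from two strings whether the two vertices are adjacent. The notion goes back to Kannan, Naor, and Rudich~\cite{KNR92} and to Muller~\cite{Muller88}. Its graph-theoretic counterpart is a \emph{universal graph} for $\Xc_n$, which contains an induced copy of every member of $\Xc_n$.

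Since a graph can be recovered from its labels, a class of speed $2^{\Theta(nf(n))}$ needs labels of $\Omega(f(n))$ bits. The Implicit Graph Conjecture~\cite{KNR92,Spinrad03} predicted that for $f=\log$ this order is attained by every class closed under induced subgraphs. Hatami and Hatami~\cite{HH22} disproved it with classes that need $n^{1/2-\varepsilon}$ bits.

Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii~\cite{Tight} then determined the worst case for \emph{monotone} classes, those closed under all subgraphs. If $f$ is non-decreasing, a monotone class of speed $2^{O(nf(n))}$ has labels of size $O(f(n)\log n)$, by a standard scheme for sparse graphs \cite[Proposition~1.3]{Tight}. Their main theorem says that the factor $\log n$ cannot be avoided. They also showed that $O(\log n)$ bits do suffice if the monotone class is \emph{small}, meaning that its speed is at most $n!\,c^n$ for a constant $c$. The latter result was extended to weakly sparse small classes in~\cite{BDSZ25}. For the lower bound, we know of no earlier proof other than the one in~\cite{Tight}.

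\subsection{Our contribution}

We give simpler proofs of both results. The two proofs are independent of each other, and neither relies on a result from the literature.

A graph is \emph{$d$-degenerate} if none of its subgraphs has minimum degree above $d$. Such graphs have labels of size $(d+1)\lceil\log n\rceil$~\cite{KNR92}, so the result on small classes comes down to the following.

\begin{theorem}[{\cite[Theorem 1.1]{Tight}}]\label{th:small}
For each monotone small class there is a constant $d$ such that all its members are $d$-degenerate.
\end{theorem}

Our main subject is the lower bound. Following~\cite{Tight}, a non-decreasing function $f:\mathbb R_{\geq0}\to\mathbb R_{\geq0}$ is \emph{decent} if there are constants $\delta\in(0,1)$, $C\geq1$, and $s\geq2$ such that
\[
\log x\leq f(x)\leq Cx^{1-\delta}\quad\text{and}\quad f(xy)\leq Cf(x)f(y)\qquad\text{for all }x,y\geq s.
\]

\begin{theorem}[{\cite[Theorem 1.4]{Tight}}]\label{th:main}
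For every decent $f$ there is a monotone class $\Xc$ of speed $2^{O(nf(n))}$ such that, for all sufficiently large $n$, the set $\Xc_n$ has neither a universal graph with at most $2^{f(n)\log n}$ vertices nor adjacency labels of size at most $f(n)\log n$.
\end{theorem}

We prove Theorem~\ref{th:main} under a weaker hypothesis, namely that for some constants $\delta\in(0,1)$, $A\geq1$, and $s\geq2$,
\begin{equation}\label{eq:f}
f(k)\geq\log k\quad\text{and}\quad f(n)\leq A\,(n/k)^{1-\delta}f(k)\qquad\text{for all integers }n\geq k\geq s.
\end{equation}

\subsection{Proof outline and techniques}

\paragraph{Monotone small classes.}
From \cite[Lemma~3.3]{Tight} we borrow the idea of taking a maximal subtree of bounded degree. The proof there goes on to estimate embeddings, isomorphism classes, and automorphism groups. We use a binary tree instead, and complete it in all possible ways to a structure with two pointers per vertex. All relabelings of these structures are distinct, for the familiar reason that an automaton whose states are all reachable from the initial state has no symmetries. Thus there are no automorphisms to estimate.

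\paragraph{The lower bound.}
The overall plan is due to Hatami and Hatami~\cite{HH22}, and is also the plan of~\cite{Tight}. For each $n$, one samples enough sparse $n$-vertex graphs to defeat every decoder, and then takes the closure of all the samples. The $k$-vertex graphs in the closure are counted separately for $n>k^2$ and for $n\leq k^2$. Most of the work lies in finding a property of the sampled graphs that makes this count succeed, and in showing that many graphs have it.

Our property is a single inequality. Give each $k$-vertex subgraph $F$ of an $n$-vertex graph the weight $(n/k)^{\delta e(F)}$, where $e(F)$ is its number of edges, and require the total weight to be small. This serves three purposes.
\begin{enumerate}
\item No weight exceeds the total, so each subgraph is \emph{sparse}. This settles the case $n>k^2$.
\item Each weight is at least $1$, so there are \emph{few} subgraphs. This settles the case $n\leq k^2$.
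\item The weight is a product over edges, so the binomial theorem bounds the expected total in a random graph, by the same computation for every $k$.
\end{enumerate}
Exponential moments are the classical source of tail bounds, and expected numbers of unweighted subgraphs were used for small classes in~\cite{Unwieldy}. The new step is to take the weighted count itself as the defining property, with a base that varies with $n/k$.

\paragraph{Comparison with the original proof.}
The technical core of~\cite{Tight} is its Theorem~4.4, which establishes two different density bounds in $G(n,p)$. It needs a Chernoff estimate for each bound, and compares $f(k)$ with $f(n)$ through an intermediate scale. The outcome is transferred to graphs with a fixed number of edges and then to unlabeled graphs (Lemmas~4.6 and~4.7 there). Our Lemma~\ref{lem:many} replaces all of this. The count of the closure also no longer passes through an auxiliary hereditary class. Finally, we only need a decoder to miss half of the available graphs, so no asymptotic comparison of numbers of collections is required.

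\subsection{Discussion}

The authors of~\cite{Tight} ask whether sub-multiplicativity can be relaxed, and condition~\eqref{eq:f} shows that it can. For example, $f(n)=\sqrt n/\log n$ satisfies~\eqref{eq:f} with $\delta=1/2$, $A=1$, and $s$ large. It is not decent, because $f(n^2)/f(n)^2=\frac12\log n$ is unbounded.

As in~\cite{HH22,Tight}, the classes we obtain are not explicit. Our arguments also do not address the conjecture of~\cite{Tight} that all small classes closed under induced subgraphs have labels of size $O(\log n)$. The best bound we know for them is $O(\log^2n)$, due to Sylvester, Zamaraev, and Zhukovskii~\cite{SZZ26}.

\subsection{Organization}

Section~\ref{sec:basics} fixes notation and Section~\ref{sec:small} proves Theorem~\ref{th:small}. The proof of Theorem~\ref{th:main} is in Sections~\ref{sec:ingredients} and~\ref{sec:bound}, which can be read without Section~\ref{sec:small}.

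\section{Standard definitions and notation}\label{sec:basics}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

\paragraph{Graphs.} All graphs are finite and simple. A \emph{subgraph} $F\subseteq G$ consists of a set $V(F)$ of vertices of $G$ and some of the edges of $G$ inside that set. Whenever we count graphs or subgraphs, distinct isomorphic copies are counted separately.

\paragraph{Graph classes.} For a set $M$ of graphs, $\mon(M)$ is the monotone class of all graphs isomorphic to a subgraph of a member of $M$.

\section{Monotone small classes have bounded degeneracy}\label{sec:small}

By a \emph{binary tree} we mean a rooted tree in which each child is marked left or right, and no vertex has two children with the same mark.

\begin{proof}[Proof of Theorem~\ref{th:small}]
Let $\Xc$ be monotone with $|\Xc_n|\leq n!\,c^n$ for all $n$, and let $G\in\Xc$ have minimum degree $d\geq1$. It suffices to show that $d\leq32c$.

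Let $T\subseteq G$ be a binary tree with as many vertices as possible. Write $r$ for its root, $S$ for its vertex set, and $k=|S|$. By maximality, a vertex of $T$ with fewer than two children has all its $G$-neighbors in $S$.

Form maps $L,R:S\to S$ as follows. Let $L(v)$ be the left child of $v$ if there is one, and any $G$-neighbor of $v$ otherwise. Define $R$ in the same way from right children. Only $k-1$ of the $2k$ values are forced, so there are at least $d^{k+1}$ choices of $(L,R)$. Now relabel by any bijection $\sigma:S\to[k]$, to get the triple
\[
(r',L',R')=(\sigma(r),\ \sigma L\sigma^{-1},\ \sigma R\sigma^{-1}).
\]
We can recover $\sigma$ from this triple by descending the fixed tree $T$. Indeed, the root has label $r'$, and the left and right children of the vertex labeled $i$, when present, have labels $L'(i)$ and $R'(i)$. Knowing $\sigma$, we recover $L$ and $R$. So there are at least $k!\,d^{k+1}$ distinct triples.

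Each triple defines a graph $F\in\Xc_k$ with at most $2k$ edges, by joining every $i$ to $L'(i)$ and to $R'(i)$. As $F$ has average degree at most $4$, the AM--GM inequality shows that it arises from at most
\[
k\prod_{i=1}^k\deg_F(i)^2\leq k\cdot16^k\leq32^k
\]
triples. Hence $k!\,d^{k+1}\leq32^k|\Xc_k|\leq k!\,(32c)^k$, and so $d\leq32c$.
\end{proof}

For $d\geq4$, the same count with $q=\lfloor d/4\rfloor$ kinds of children in place of two gives $d^{q-1}\leq2(2q)^qc$, and hence $2^q\leq2cd$. This recovers the logarithmic dependence of $d$ on $c$ obtained in~\cite{Tight}.

\section{Ingredients for the lower bound}\label{sec:ingredients}

\subsection{Decent functions and light graphs}

Decency is used only in the next lemma, whose calculation also appears within the proof of \cite[Theorem~4.4]{Tight}.

\begin{lemma}\label{lem:decent}
Every decent function satisfies~\eqref{eq:f}, with the same $\delta$ and $s$ and with $A=C^2s$.
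\end{lemma}
\begin{proof}
The first inequality is part of the definition. For $n\geq k\geq s$ we have $sn/k\geq s$, so
\[
f(n)\leq f(sn)\leq Cf(sn/k)f(k)\leq C^2s\,(n/k)^{1-\delta}f(k).\qedhere
\]
\end{proof}

From now on, fix $f,\delta,A,s$ satisfying~\eqref{eq:f}, and put $B=3A/\delta$. Implicit constants depend only on these data.

\begin{definition}[Light graph]
A graph $G$ on $[n]$ is \emph{light} if, for every integer $k$ with $s\leq k\leq n$,
\begin{equation}\label{eq:light}
W_k(G):=\sum_{\substack{F\subseteq G\\ |V(F)|=k}}(n/k)^{\delta e(F)}\ \leq\ n^{2k}\,2^{Bkf(k)}.
\end{equation}
\end{definition}

\subsection{Weight of the subgraphs of a random graph}

\begin{lemma}\label{lem:many}
For all sufficiently large $n$, there are at least $2n^{nf(n)}$ light graphs on $[n]$.
\end{lemma}
\begin{proof}
Put $N=\binom n2$, $m=\lfloor2nf(n)/\delta\rfloor$, and $p=m/N$. Taking $k=\lceil s\rceil$ in~\eqref{eq:f} gives $p=O(n^{-\delta})$. So for large $n$ we have $1\leq m\leq N$, and the number of $m$-edge graphs on $[n]$ is
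\[
\binom Nm\geq p^{-m}\geq n^{(2-o(1))nf(n)}\geq4n^{nf(n)}.
\]
Let $G$ be one of them, chosen uniformly at random. We show that $G$ is light with probability at least $1/2$.

Fix $k$ with $s\leq k\leq n$, and write $K=\binom k2$ and $\lambda=(n/k)^\delta$. Any $j$ given pairs of vertices are all edges of $G$ with probability $\binom mj/\binom Nj\leq p^j$. Therefore
\[
\mathbb E\,W_k(G)\leq\binom nk\sum_{j=0}^K\binom Kj(\lambda p)^j=\binom nk(1+\lambda p)^K\leq n^k\exp(\lambda pK).
\]
By $K/N\leq(k/n)^2$ and~\eqref{eq:f},
\[
\lambda pK\leq m\,(k/n)^{2-\delta}\leq\frac2\delta\,k\,f(n)\,(k/n)^{1-\delta}\leq\frac{2A}\delta\,kf(k).
\]
As $\exp(2)<2^3$, we get $\mathbb E\,W_k(G)\leq n^k2^{Bkf(k)}$. By Markov's inequality, \eqref{eq:light} fails for this $k$ with probability at most $n^{-k}\leq n^{-2}$. Summing over $k$, the probability that $G$ is not light is at most $1/n\leq1/2$.
\end{proof}

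\section{The tight lower bound for monotone classes}\label{sec:bound}

We first bound the speed of a class generated by light graphs, and then choose the generators.

\subsection{Construction of monotone classes}

\begin{lemma}\label{lem:speed}
For each $n$, let $M_n$ be a set of at most $n^{3f(n)}$ light graphs on $[n]$. Then the class $\Xc=\mon(\bigcup_nM_n)$ satisfies $|\Xc_k|\leq2^{O(kf(k))}$.
\end{lemma}
\begin{proof}
Let $k\geq s$. Every $F\in\Xc_k$ is isomorphic to a subgraph of some $G\in M_n$ with $n\geq k$.

\smallskip\noindent\emph{Case (i): $n>k^2$.} Here $n/k>\sqrt n$, so the term of~\eqref{eq:light} that corresponds to $F$ gives $n^{\delta e(F)/2}\leq n^{2k}2^{Bkf(k)}$. Taking logarithms and using $f(k)\geq\log k$,
\[
e(F)\leq\frac2\delta\left(2k+\frac{Bkf(k)}{\log n}\right)\leq\frac{2(B+2)}\delta\cdot\frac{kf(k)}{\log k}=:\ell.
\]
The bound $\ell$ does not depend on $n$, and at most $\big(\binom k2+1\big)^{\ell}\leq k^{2\ell}=2^{O(kf(k))}$ graphs on $[k]$ have at most $\ell$ edges.

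\smallskip\noindent\emph{Case (ii): $k\leq n\leq k^2$.} By~\eqref{eq:f} we have $f(n)\log n\leq2Ak^{1-\delta}f(k)\log k=O(kf(k))$, so there are at most $k^2\cdot2^{O(kf(k))}$ choices of $n$ and $G\in M_n$. Every term of~\eqref{eq:light} is at least $1$, so each such $G$ has at most $k^{4k}2^{Bkf(k)}$ subgraphs with $k$ vertices. Each of these is isomorphic to at most $k!$ graphs on $[k]$. Since $f(k)\geq\log k$, the product of these three bounds is $2^{O(kf(k))}$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:decent}, $f$ satisfies~\eqref{eq:f}. Let $n$ be large and $u=\lfloor n^{f(n)}\rfloor\geq2$. Say that a table $D:[u]^2\to\{0,1\}$ \emph{represents} a graph $G$ on $[n]$ if there is a map $\varphi:[n]\to[u]$ with
\[
ij\in E(G)\iff D(\varphi(i),\varphi(j))=1\qquad\text{for all }i<j.
\]
There are $u^n\leq n^{nf(n)}$ maps $\varphi$, so by Lemma~\ref{lem:many} each table represents at most half of the light graphs on $[n]$.

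Draw $u^3$ light graphs on $[n]$ uniformly and independently. The probability that one of the $2^{u^2}$ tables represents them all is at most $2^{u^2-u^3}<1$. Hence there is a set $M_n$ of at most $u^3\leq n^{3f(n)}$ light graphs that no single table represents in full. Put $M_n=\emptyset$ for small $n$, and let $\Xc=\mon(\bigcup_nM_n)$.

By Lemma~\ref{lem:speed}, $\Xc$ has speed $2^{O(nf(n))}$. The adjacency matrix of a universal graph for $\Xc_n$ with at most $2^{f(n)\log n}=n^{f(n)}$ vertices, padded with zeros, would be a table representing all of $M_n$. So would the decoder of a labeling of size at most $f(n)\log n$. Thus neither exists when $n$ is large.
\end{proof}

\subsection{Complexity of monotone classes}

Lemmas~\ref{lem:many} and~\ref{lem:speed} also give \cite[Theorem~1.6]{Tight}, by the diagonal argument used there.

\begin{corollary}
Let $f$ satisfy~\eqref{eq:f}, and let $\Dc^1,\Dc^2,\dots$ be classes of speed at most $2^{nf(n)\log n}$. Then some monotone class of speed $2^{O(nf(n))}$ is contained in none of them.
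\end{corollary}
\begin{proof}
Take sufficiently large integers $n_1<n_2<\cdots$. By Lemma~\ref{lem:many}, there is a light graph $G_i\notin\Dc^i$ on $[n_i]$ for each $i$. By Lemma~\ref{lem:speed}, the class $\mon(\{G_1,G_2,\dots\})$ has the required speed.
\end{proof}

\end{document}
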